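# A short constructive proof that the BCH codes of designed distance $q^m-q^{m-1}-q^i-1$ meet the BCH bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li proved that the $q$-ary narrow-sense primitive BCH code of length $q^m-1$ and Bose distance $q^m-q^{m-1}-q^i-1$ has minimum distance equal to its Bose distance when $\frac{m-2}{2}\le i\le m-\lfloor m/3\rfloor-1$. His proof, and the later ones, obtain a quadratic form of small rank from the theory of association schemes. We construct a minimum-weight codeword directly. The proof uses only linear algebra, the basic properties of the trace, and the bound on the number of roots of a polynomial. It treats all $q$ and $m$ together.

## 1. The theorem and its history

Let $q$ be a prime power and $m\ge1$. Put $K=\mathbb F_q$, $F=\mathbb F_{q^m}$ and $n=q^m-1$. For $1\le\delta\le n$, the narrow-sense primitive BCH code of designed distance $\delta$ is

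$$
C_\delta=\Big\{(w_x)_{x\in F^*}\in K^n\ :\ \sum_{x\in F^*}w_x\,x^j=0\ \text{ for }1\le j\le\delta-1\Big\}.
$$

Its *Bose distance* $d_B$ is the largest $\delta'$ with $C_{\delta'}=C_\delta$. By Vandermonde's determinant, any $\delta-1$ columns of the check matrix $(x^j)$ are linearly independent. This is the BCH bound, and it shows that the minimum distance $d$ satisfies

$$
\delta\le d_B\le d. \tag{1}
$$

**Theorem 1.** *Let $i$ be an integer with $\frac{m-2}{2}\le i\le m-1$, and suppose that $\delta=q^m-q^{m-1}-q^i-1$ is positive. Then the minimum distance and the Bose distance of $C_\delta$ both equal $\delta$.*

The main theorem of Li [7, Theorem 1.2] is this statement for $i\le m-\lfloor m/3\rfloor-1$, with $m\ge3$ if $q=2$ and $m\ge2$ if $q=3$. These conditions imply $\delta\ge1$, so Theorem 1 contains Li's theorem in full.

### Previous results

For $q=2$ the result comes from the weight enumerators of subcodes of second-order Reed–Muller codes, due to Berlekamp [1] and Kasami [5]; see also Kasami and Lin [6]. Ding, Fan and Zhou [4] treated cases with the two smallest values of $i$. For general $q$ I know of three proofs.

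* **Li [7]** determines the largest cyclotomic coset leaders and splits the code into cosets indexed by quadratic forms. He computes the weights in each coset from the rank and type of its form. The central difficulty is to show that a form of suitably small rank occurs. For odd $q$ he uses Schmidt's inner distributions of codes and designs in the association scheme of symmetric bilinear forms [12]. For even $q$ he uses the Delsarte–Goethals bound in the scheme of alternating forms [3].
* **Schmidt [13]** computes the eigenvalues of the association scheme of quadratic forms in every characteristic. He recovers Li's theorem and obtains the weight enumerators for all $q$.
* **Zheng [14]** extends the range to $i\le m-2$ for $m\ge4$, and shortens the passage from a quadratic form to a codeword. He obtains the existence of the form as a consequence of Li's rank results [7, Propositions 4.6 and 5.2]. He then treats four cases using the classification and point counts of quadrics.

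These proofs establish the existence of the form by counting. Berman, Shany and Tamo [2] sought explicit minimum-weight words for $q=2$. Writing $r=m-1-i$, they construct them for $r=2$, for $r=3$ with $m$ even, for $r=4$ with $4\mid m$, and whenever $2r\mid m$. Some of their algorithms are randomized.

### What is new

The contribution is the proof. The range of $i$ beyond Li's comes at no extra cost, but is essentially that of [14].

We give a formula for the required quadratic form, for all parameters. The proof needs no association schemes, character sums, cyclotomic cosets or classification of quadratic forms, and it has no cases according to the parity of $q$ or $m$. It is also constructive. It does not give the weight enumerators that [7] and [13] obtain in addition to the minimum distance.

Several ingredients are classical. Viewing codewords as values of polynomials goes back to Mattson and Solomon [10], and the reduction in Section 2 is also used in [2] and [14]. The polynomial $P$ in Step 2 is, up to a scalar change of variable, the image polynomial of a subspace from Ore's theory [11]. Lemma 3 is a polynomial form of the additive Hilbert Theorem 90. The idea of prescribing the shape of a quadratic function and solving for its linear forms appears in [2]. The construction below was suggested by the Artin–Schreier equations of Coxeter varieties [9], but uses nothing from that theory.

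## 2. Reduction to a polynomial that splits

Put $D=q^{m-1}+q^i$, so that $\delta=n-D$.

**Proposition 2.** *If $\frac{m-2}{2}\le i\le m-1$, there is a polynomial $f\in F[X]$ of degree $D$ that has $D$ distinct roots in $F$ and satisfies $f(F)\subseteq K$.*

*Proof of Theorem 1 from Proposition 2.* Since $D<q^m$, there is $b\in F$ with $f(b)\ne0$. Put $w_x=f(x+b)\in K$ for $x\in F^*$. The word $w$ has exactly $D$ zero coordinates, so its weight is $\delta$.

For $1\le j\le\delta-1$, the polynomial $X^jf(X+b)$ involves only monomials $X^s$ with $1\le s\le n-1$. For each such $s$ we have $\sum_{x\in F^*}x^s=0$. Hence $w\in C_\delta$, so $d\le\delta$, and (1) completes the proof. ∎

## 3. Proof of Proposition 2

Dimensions, spans and linear independence are over $K$. A *$q$-polynomial* is a polynomial $\sum_j g_jX^{q^j}\in F[X]$. It induces a $K$-linear map $F\to F$. An example is the trace

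$$
\operatorname{Tr}(X)=X+X^q+\dots+X^{q^{m-1}},
$$

which maps $F$ to $K$. We use two textbook facts [8, Theorems 2.23 and 2.24]: $\operatorname{Tr}(x^q)=\operatorname{Tr}(x)$ for $x\in F$, and the map $x\mapsto\operatorname{Tr}(ax)$ is nonzero for every $a\in F^*$.

**Lemma 3.** *Let $G$ be a $q$-polynomial of degree at most $q^{i+1}$ with $\operatorname{Tr}(G(x))=0$ for all $x\in F$. Then $G=H^q-H$ for a $q$-polynomial $H$ of degree at most $q^i$.*

*Proof.* Every element of $F$ is a $q$-th power. Subtracting $(hX^{q^j})^q-hX^{q^j}$ from $G$ replaces a term $h^qX^{q^{j+1}}$ by $hX^{q^j}$. Doing this for $j=i,i-1,\dots,0$ gives $G=H^q-H+aX$, where $\deg H\le q^i$ and $a\in F$. Taking traces gives $\operatorname{Tr}(ax)=0$ for all $x\in F$, so $a=0$. ∎

Put $r=m-1-i$. The hypothesis on $i$ says exactly that $0\le 2r\le m$.

### Step 1. An isotropic subspace

The $K$-bilinear form

$$
\omega(x,y)=\operatorname{Tr}(xy^q-x^qy)
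$$

on $F$ is alternating, and $\omega(1,y)=0$ for all $y$. We choose linearly independent, pairwise orthogonal elements $e_0=1,e_1,\dots,e_r$ of $F$, one at a time.

Suppose that $e_0,\dots,e_{k-1}$ have been chosen, where $1\le k\le r$. The $k-1$ equations $\omega(e_j,y)=0$ with $1\le j<k$ have a solution space of dimension at least $m-k+1>k$. Take for $e_k$ any solution outside the span of $e_0,\dots,e_{k-1}$.

Thus $\omega$ vanishes on $U\times U$, where $U$ is the span of $e_0,\dots,e_r$.

### Step 2. A map of low degree onto $U$

Choose a nonzero solution $(a_0,\dots,a_r)\in F^{r+1}$ of the $r$ homogeneous linear equations

$$
\sum_{k=0}^r e_k^{q^l}a_k=0\qquad(1\le l\le r). \tag{2}
$$

Define the $q$-polynomials

$$
t_k(X)=\operatorname{Tr}(a_kX),\qquad P=\sum_{k=0}^r e_kt_k .
$$

The left side of (2) is the $q^l$-th power of the coefficient of $X^{q^{m-l}}$ in $P$. Therefore $\deg P\le q^{m-1-r}=q^i$.

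For $x\in F$, the values $t_k(x)\in K$ are the coordinates of $P(x)\in U$ in the basis $e_0,\dots,e_r$. Some $a_k$ is nonzero, so $P\neq0$. Hence $P$ has at most $q^i$ roots, and $P(F)$ has dimension at least $m-i=r+1$. So $P(F)=U$. In other words,

$$
x\mapsto\big(t_0(x),\dots,t_r(x)\big)\ \text{ takes each value in }K^{r+1}\text{ exactly }q^i\text{ times on }F. \tag{3}
$$

### Step 3. A $K$-valued polynomial of degree at most $D$

The $q$-polynomial $e_kP^q-e_k^qP$ has degree at most $q^{i+1}$. Its value at $x\in F$ has trace $\omega(e_k,P(x))=0$. By Lemma 3 there are $q$-polynomials $H_0,\dots,H_r$ of degree at most $q^i$ with

$$
H_k^q-H_k=e_kP^q-e_k^qP .
$$

Since $e_0=1$, we may take $H_0=P$. Define

$$
Q=\sum_{k=0}^r t_kH_k ,
$$

where the products are ordinary products of polynomials. Then $\deg Q\le q^{m-1}+q^i=D$, and $X^2$ divides $Q$.

Let $x\in F$. Since $t_k(x)\in K$, we have $\sum_k t_k(x)e_k^q=P(x)^q$. Therefore

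$$
\begin{aligned}
Q(x)^q-Q(x)&=\sum_{k=0}^r t_k(x)\big(e_kP(x)^q-e_k^qP(x)\big)\\
&=P(x)\,P(x)^q-P(x)^q\,P(x)=0 .
\end{aligned}
$$

Thus $Q(F)\subseteq K$.

### Step 4. Counting roots

For $c=(c_1,\dots,c_r)\in K^r$, put

$$
f_c=Q-t_0+c_1t_1+\dots+c_rt_r .
$$

Then $f_c(F)\subseteq K$ and $\deg f_c\le D$. The coefficient of $X$ in $f_c$ is $-a_0+c_1a_1+\dots+c_ra_r$. It is nonzero, because $a_0,\dots,a_r$ are linearly independent by (3). So each $f_c$ is a nonzero polynomial and has at most $D$ roots.

We now use (3) to compute the average over $c$ of the number of roots of $f_c$ in $F$.

* There are $q^{i+1}$ points $x$ with $t_1(x)=\dots=t_r(x)=0$. At such a point $H_0(x)=P(x)=t_0(x)$, so $f_c(x)=t_0(x)^2-t_0(x)$. For every $c$, exactly $2q^i$ of these points are roots, namely those with $t_0(x)\in\{0,1\}$.
* At each of the other $q^m-q^{i+1}$ points, $c\mapsto f_c(x)$ is a nonconstant affine function $K^r\to K$. It vanishes for exactly a fraction $1/q$ of all $c$.

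The average number of roots is therefore

$$
2q^i+\frac{q^m-q^{i+1}}{q}=q^{m-1}+q^i=D .
$$

No $f_c$ has more than $D$ roots, so every $f_c$ has exactly $D$ distinct roots in $F$, and hence has degree $D$. In particular

$$
f=f_0=\sum_{k=0}^r t_kH_k-t_0
$$

has the required properties. This proves Proposition 2, and with it Theorem 1. ∎

## 4. Remarks

Nothing in this section is needed for the proof.

**An example.** Let $q=2$, $m=4$ and $i=1$, so that $r=2$, $D=10$ and $\delta=5$. Let $\alpha\in F$ satisfy $\alpha^4=\alpha+1$. We may take

$$
(e_0,e_1,e_2)=(1,\alpha,\alpha^2),\qquad (a_0,a_1,a_2)=(\alpha,\alpha^5,\alpha^{10}).
$$

Then $P=X^2+X$, $H_k=e_k^8X^2+e_k^2X$ and $Q=X^{10}+X^5$. The polynomial $f=X^{10}+X^5+\operatorname{Tr}(\alpha X)$ vanishes on $F$ except at the six points $\alpha^j$ with $j\in\{1,4,6,7,12,14\}$. Translating one of these points to $0$ gives a word of weight $5$ in the binary $[15,7]$ BCH code.

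**Relation to the earlier proofs.** As a function $F\to K$, the difference $Q-t_0^2$ is a quadratic form that vanishes on the subspace $t_1=\dots=t_r=0$. Hence $Q=t_0^2+t_1s_1+\dots+t_rs_r$ for some linear forms $s_k$, and $Q$ has rank at most $2r+1$. This is the kind of low-rank form whose existence the earlier proofs derive from association schemes.

**Computing the polynomial.** Steps 1 and 2 solve linear systems in at most $m$ unknowns. Step 3 applies the recursion of Lemma 3 to $q$-polynomials with at most $m+1$ coefficients. Step 4 needs no search, because $c=0$ works. Given a basis of $F$ over $K$, the polynomial $f$ has $O(m^2)$ terms and is computed deterministically in a number of field operations polynomial in $m$ and $\log q$. For $q=2$ and $r\geq 1$, its values on $F$ form a minimum-weight word of the extended BCH code of designed distance $2^{m-1}-2^{m-1-r}$. This covers every $r\le m/2$, including the parameters not reached in [2].
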